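\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\uu}{\mathbf u}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{{\rm op}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{BROWNIAN MOTION OF THE HEADING IN THE POLARIZED PHASE OF THE NOISY CUCKER-SMALE MODEL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ birds which follow the Cucker-Smale model with noise and self-propulsion on a fixed network. Below the critical noise, the mean-field equation predicts that the flock keeps its heading forever. Our first result is that, on the time scale $N$, the heading performs a Brownian motion on the sphere, with an explicit diffusion constant which does not depend on the network. This holds on every sequence of networks with a diverging number of neighbours on which the equilibrium has the mean-field polarization, including three-dimensional lattices whose interaction range grows arbitrarily slowly. The second result concerns expanders with a bounded number of neighbours, where the mean-field equation is not the large $N$ limit. We show that the low-lying spectrum is asymptotically that of a sphere, determine the limit profile of the worst-case distance to equilibrium, and prove that the Brownian motion emerges from every initial datum.
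\end{abstract}

\noindent\textbf{Keywords.} Flocking model; symmetry breaking; Goldstone mode; large time asymptotics; spectral gap; mixing time; expander graphs.

\noindent\textbf{AMS subject classifications.} 60K35; 82C22; 35P15; 35Q92.

\section{Introduction}

A large group of animals can agree on a direction of motion although neither the individuals nor their surroundings favour one. The models of Vicsek \emph{et al.}~\cite{Vicsek} and of Cucker and Smale~\cite{CS} explain this by the tendency of each individual to copy the velocity of others. We consider the Cucker-Smale model with noise and self-propulsion for $N$ birds with velocities $V_i\in\R^d$, $d\ge2$:
\begin{equation}\label{sde}
dV_i=\sum_{j=1}^Na_{ij}\,(V_j-V_i)\,dt+\alpha\,(1-|V_i|^2)\,V_i\,dt+\sqrt{2D}\,dB_i\,.
\end{equation}
Here $\alpha>0$, $D>0$, and the $B_i$ are independent Brownian motions. The matrix $a=(a_{ij})$ is called the \emph{network}. It is constant in time and symmetric, with nonnegative entries, zero diagonal and rows of sum $1$. For instance, on a $k$-regular graph one takes $a_{ij}=1/k$ on the edges.

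If $a_{ij}=1/(N-1)$ for $i\ne j$ and $N\to\infty$, the distribution $f(t,w)$ of the velocities solves
\begin{equation}\label{pde}
\partial_tf=D\,\Delta f+\nabla\cdot\big((\nabla\phi_\alpha-\uu_f)\,f\big)\,,\qquad\uu_f=\int_{\R^d}w\,f\,dw\,,\qquad\phi_\alpha(w)=\tfrac\alpha4|w|^4+\tfrac{1-\alpha}2|w|^2\,.
\end{equation}
A phase transition for~\eqref{pde} was found by Tugaut~\cite{Tugaut} in dimension one and by Barbaro, Ca\~nizo, Carrillo and Degond~\cite{BCCD} in any dimension. Li~\cite{Li} proved that it occurs at a single value $D_*$. The stationary solutions belong to the family
\[
f_y(w)=Z(y)^{-1}\,e^{-(\phi_\alpha(w)-y\cdot w)/D}\,,\qquad y\in\R^d\,.
\]
If $D\ge D_*$, the only one is $f_0$. If $D<D_*$, there is also a sphere of stable \emph{polarized} states $f_\uu$, with $|\uu|=u=u(D)>0$. Li left open whether a solution selects one point of this sphere. Surin~\cite{Surin} showed that it does when its free energy is below that of $f_0$.

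According to~\eqref{pde}, a flock therefore chooses its heading once and for all. A finite flock cannot do so, because its equilibrium is invariant under rotations. We ask how it forgets its heading, and whether the answer depends on the assumption that each bird sees all the others.

The closest earlier result is due to Bertini, Giacomin and Poquet~\cite{BGP}. For plane rotators with all-to-all coupling, they proved that the phase performs a Brownian motion on the time scale $N$; see~\cite{LP} for a similar result along limit cycles. Coppini~\cite{Coppini} showed that rotators on graphs close to the complete one remain near the circle of equilibria for very long times. For the all-to-all $O(n)$ model at low temperature, Becker and Menegaki~\cite{BM} found that the spectral gap is of order $1/N$. Above the transition, logarithmic Sobolev inequalities uniform in $N$ are obtained in~\cite{BBD,DGPS,Monmarche}, and~\cite{BBD} covers random graphs of diverging degree. As far as we know, the motion of the heading had not been determined for~\eqref{sde}, nor for any comparable model with a bounded number of neighbours or with short range interactions on a lattice.

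\subsection{Main results}

We write $v=(v_1,\dots,v_N)\in(\R^d)^N$, $\bar v=\frac1N\sum_iv_i$, and call $\Omega=\bar v/|\bar v|$ the \emph{heading}. Matrices of size $N$ act on each of the $d$ coordinates. Let $\Pi$ be the matrix with all entries equal to $1/N$, and $b=a-\Pi$. The process~\eqref{sde} is reversible with respect to the probability measure
\[
d\mu_N\propto e^{-U(v)/D}\,dv\,,\qquad U(v)=\sum_i\phi_\alpha(v_i)-\tfrac12\,\langle v,av\rangle\,.
\]
We denote by $\cL_N$ its generator, by $P_t$ its semigroup, and by $\cE(g,h)=D\int\nabla g\cdot\nabla h\,d\mu_N$ its Dirichlet form, with $\cE(h)=\cE(h,h)$. The sphere $\Sp=\Sp^{d-1}$ carries its uniform probability measure, and $(\omega_t)$ is the Brownian motion with generator $\Delta_\Sp$.

For $D<D_*$ and $\uu=u\,e_1$, let $\chi\in H^1(f_\uu)$ solve $-D\Delta\chi+(\nabla\phi_\alpha-\uu)\cdot\nabla\chi=w\cdot e_2$. We set
\begin{equation}\label{sigma}
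G=\int_{\R^d}(w\cdot e_2)\,\chi\,f_\uu\,dw>0\,,\qquad\sigma=\frac{D^2}{u^2\,G}\,.
\end{equation}
The first theorem assumes that $\tr(a^2)=o(N)$. On a $k$-regular graph, this means that $k\to\infty$, at any speed.

\begin{thm}\label{T1}
Let $d\ge2$, $\alpha>0$ and $D<D_*$. Consider a sequence of networks such that $\tr(a^2)=o(N)$ and
\begin{equation}\label{order}
\lim_{N\to\infty}\int|\bar v|^2\,d\mu_N=u^2\,.
\end{equation}
Assume that the law of $V(0)$ has a density which is bounded in $L^2(\mu_N)$ uniformly in $N$, and that the law of the initial heading converges to some $\mathsf p$. Then $(\bar V(Nt))_{t\ge0}$ converges in law in $C([0,\infty),\R^d)$ to $(u\,\omega_{\sigma t})_{t\ge0}$, where $\omega_0$ has law $\mathsf p$.

Both assumptions on the networks hold in each of the following cases.
\begin{enumerate}
\item[(i)] $\tr(a^2)=o(N)$ and the second largest eigenvalue of $a$ is at most $1-\gamma$, for a fixed $\gamma\in(0,1)$.
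\item[(ii)] The birds are the sites of $(\mathbb Z/L\mathbb Z)^n$, with $n\ge3$ and $L$ even. For $i\neq j$, $a_{ij}$ is proportional to $\sum_{z\in\mathbb Z^n}e^{-|i-j+Lz|_1/R}$, and $L\to\infty$, $R\to\infty$ in any manner.
\end{enumerate}
\end{thm}

Condition~\eqref{order} only involves the equilibrium, and it is necessary for the conclusion. No relaxation estimate is assumed. In case (ii), one may let the volume tend to infinity before the range.

The second theorem allows a number of neighbours which stays bounded. A random $k$-regular graph satisfies $\|b\|_\op\le3/\sqrt k$ with probability tending to $1$, by~\cite{Friedman}. The theorem therefore applies to such graphs for every fixed $k\ge9/\eps_0^2$.

\begin{thm}\label{T2}
Let $d\ge2$, $\alpha>0$ and $D\ne D_*$. There are positive constants $\eps_0$, $c$, $C$ such that the following holds for every sequence of networks with $\|b\|_\op\le\eps_0$ and for $N$ large.
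\begin{enumerate}
\item[(i)] If $D>D_*$, then $\int|\bar v|^2d\mu_N\le C/N$ and the spectral gap of $-\cL_N$ is at least $c$.
\end{enumerate}
If $D<D_*$, there are numbers $u_N,\sigma_N\in[c,C]$ such that $\int(|\bar v|-u_N)^2d\mu_N\le C/N$ and, with $T_N=N/\sigma_N$:
\begin{enumerate}
\item[(ii)] For every $k$, the $k$-th eigenvalue of $-T_N\cL_N$, counted with multiplicity, converges to the $k$-th eigenvalue of $-\Delta_\Sp$. In particular, the spectral gap is equivalent to $(d-1)\,\sigma_N/N$.
\item[(iii)] For every $t>0$,
\[
\lim_{N\to\infty}\ \sup_{v\in(\R^d)^N}\big\|P_{tT_N}(v,\cdot)-\mu_N\big\|_{\rm TV}=\mathsf d(t):=\big\|\mathrm{Law}(\omega_t\mid\omega_0=e_1)-\mathrm{Unif}(\Sp)\big\|_{\rm TV}\,.
\]
\item[(iv)] For arbitrary initial data, the processes $(\bar V(tT_N)/u_N)_{t>0}$ are tight in $C((0,\infty),\R^d)$, and every limit is the Brownian motion $(\omega_t)$ with some initial law. If the initial law has relative entropy $o(N)$ with respect to $\mu_N$ and the law of the initial heading converges to $\mathsf p$, then the convergence holds in $C([0,\infty),\R^d)$ and $\omega_0$ has law $\mathsf p$.
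\item[(v)] If $\|b\|_\op\to0$, then $u_N\to u$ and $\sigma_N\to\sigma$.
\end{enumerate}
\end{thm}

Part (i) is a direct consequence of the method of~\cite{BB,BBD} and is included for contrast. The new statements are (ii)--(v). They also show how long~\eqref{pde} remains valid.

\begin{cor}\label{C3}
Let $D<D_*$ and $\|b\|_\op\to0$, as for the all-to-all network. Let the $V_i(0)$ be independent, with a common density $f_{\rm in}$ of finite second moment. Assume that the corresponding solution of~\eqref{pde} converges in relative entropy to a polarized state $f_{\uu}$. Then $(\bar V(Nt))_{t>0}$ converges in law to $(u\,\omega_{\sigma t})_{t>0}$ with $\omega_0=\uu/u$.
\end{cor}

By~\cite{Surin}, the assumption on the solution holds as soon as the free energy of $f_{\rm in}$ is below that of $f_0$. The heading selected by~\eqref{pde} is thus the starting point of the Brownian motion.

\subsection{Motivations and ideas of the proofs}

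The proofs in~\cite{BGP,LP} expand the empirical measure around the equilibria of the mean-field equation. This requires errors which are small compared with $1/N$. When each bird has $k\ll N$ neighbours, quadratic terms in the local averages are already of size $1/k$, so a different argument is needed.

For Theorem~\ref{T1}, we start from the function $\chi$. It is the \emph{generalized collision invariant} of Degond and Motsch~\cite{DM}, used for the present model in~\cite{ABCD}. We evaluate it at the local average seen by each bird. This yields a vector field on $(\R^d)^N$ which preserves $\mu_N$ \emph{exactly}, on every network (Lemma~\ref{L:flow}). The field is close in mean square to a gradient, and this gives approximate eigenfunctions with an error measured in the dual of the energy space, in the spirit of~\cite{KV}. A law of large numbers with no rate is then sufficient.

With a bounded number of neighbours, $\chi$ is no longer the right corrector, and we do not use one. A Gaussian decomposition of $\mu_N$, as in~\cite{BB,BBD,BM}, shows that slow eigenfunctions depend essentially on the heading only. Rotation invariance identifies them with spherical harmonics. The continuity of the paths then fixes the ratios of the eigenvalues. For arbitrary initial data, the main difficulty is to cross the level of the unstable state $f_0$ in a time $o(N)$. The entropy method alone does not give this, and we alternate it with $L^2$ estimates.

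We do not treat networks which depend on the positions of moving birds, for which reversibility is lost. Nor do we prove that the limit is exactly Brownian on a lattice with a fixed range $R$.

\subsection{Structure of the paper}

Section~\ref{S2} describes the equilibrium. Theorem~\ref{T1} is proved in Section~\ref{S3}. Section~\ref{S4} contains the functional inequalities on expanders, from which Theorem~\ref{T2} and Corollary~\ref{C3} are deduced in Section~\ref{S5}. The constant $\sigma$ is discussed in the Appendix.

Positive constants $c$, $C$ may change from line to line and never depend on $N$ or on the network. We write $\|\cdot\|$ for $L^2$ norms and $\|\cdot\|_1$ for $L^1$ norms. Unless otherwise specified, $\Ent$ is the entropy relative to $\mu_N$. A probability measure $\pi$ satisfies LSI$(\rho)$ if $\Ent_\pi(h^2)\le\frac2\rho\int|\nabla h|^2d\pi$ for all $h$.

\section{Stationary states and polarization}\label{S2}

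The aim of this section is to show that, under the assumptions of Theorem~\ref{T1}, most birds see a local average close to $u\,\Omega$ and are distributed according to $f_{u\Omega}$.

\subsection{One bird in a field}

Let $m(y)$ and $\Sigma(y)$ be the mean and the covariance matrix of $f_y$. By symmetry, $m(y)$ is parallel to $y$. The function
\[
\Phi(y)=\tfrac12|y|^2-D\log Z(y)
\]
is radial, and we also write it $\Phi(r)$ with $r=|y|$. It satisfies $\nabla\Phi=y-m(y)$ and $\nabla^2\Phi=I-\Sigma/D$. We use the following known facts.

\begin{prop}[{\cite[Section 2]{Li}, \cite[Section 3.1]{Surin}}]\label{P:Phi}
If $D>D_*$, then $\Phi''(0)>0$ and $\Phi'>0$ on $(0,\infty)$. If $D<D_*$, then $\Phi''(0)<0$, $\Phi''(u)>0$, and $\Phi'$ is negative on $(0,u)$ and positive on $(u,\infty)$.
\end{prop}

Since $\Phi'(u)=0$, we have
\begin{equation}\label{transv}
m(u\omega)=u\omega\,,\qquad\Sigma(u\omega)\,e=D\,e\qquad\text{for all }\omega\in\Sp\text{ and }e\perp\omega\,.
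\end{equation}
The potential $\phi_\alpha=\frac12|w|^2+\frac\alpha4(|w|^2-1)^2-\frac\alpha4$ is a bounded perturbation of a uniformly convex function. By the Bakry-\'Emery and Holley-Stroock criteria~\cite{BGL}, there is $\rho>0$ such that
\begin{equation}\label{lsi1}
\text{the probability measure proportional to }e^{-s|w|^2/2D}f_y\text{ satisfies LSI}(\rho)
\end{equation}
for all $y\in\R^d$ and $s\in[0,1]$. The centered moments of these measures are therefore bounded, so their means and covariances are Lipschitz functions of $y$.

Let $A_y=-D\Delta+(\nabla\phi_\alpha-y)\cdot\nabla$, which is symmetric in $L^2(f_y)$. Let $\chi_y:\R^d\to\R^d$ be the solution of
\[
A_y\chi_y=w-m(y)\,,\qquad\int\chi_y\,f_y\,dw=0\,.
\]
It is smooth, and $\chi_{Oy}(Ow)=O\chi_y(w)$ for $O\in O(d)$. The function $\chi$ in~\eqref{sigma} is $e_2\cdot\chi_{ue_1}$, up to a constant.

\begin{lem}\label{L:chi}
For all $y$ and $y'$, $\|\nabla\chi_y\|_\infty\le C$ and $\|\nabla\chi_y-\nabla\chi_{y'}\|_\infty\le C\,|y-y'|$. Moreover, $\int\nabla\chi_y\,f_y\,dw=\Sigma(y)/D$.
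\end{lem}

\begin{proof}
We have $(\nabla\phi_\alpha(w)-\nabla\phi_\alpha(w'))\cdot(w-w')\ge(\frac\alpha4|w-w'|^2+1-\alpha)\,|w-w'|^2$. For a drift of this type, reflection coupling~\cite{Eberle} gives $\|\nabla e^{-tA_y}g\|_\infty\le Ce^{-ct}\|\nabla g\|_\infty$, uniformly in $y$. Since $\nabla^2\phi_\alpha$ is bounded from below, we also have $\|\nabla e^{-tA_y}g\|_\infty\le Ct^{-1/2}\|g\|_\infty$ for $t\le1$, see~\cite{BGL}. Integrating in time, we obtain $\|\nabla A_y^{-1}g\|_\infty\le C\min\{\|\nabla g\|_\infty,\|g\|_\infty\}$ for centered $g$. This proves the first bound. It proves the second one as well, because
\[
A_y(\chi_y-\chi_{y'})=m(y')-m(y)+(y-y')\cdot\nabla\chi_{y'}\,.
\]
The last identity follows by testing the equation for $\chi_y$ with $w$.
\end{proof}

\subsection{Bounds on the free energy}

In the rest of this section and in Section~\ref{S3}, we assume that $D<D_*$. For a symmetric matrix $a'$, let
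\[
Z_N(a')=\int\exp\Big(-\frac1D\sum_i\phi_\alpha(v_i)+\frac{\langle v,a'v\rangle}{2D}\Big)dv\,.
\]
Under $f_\uu^{\otimes N}$ with $|\uu|=u$, the mean of $\langle v,av\rangle$ is $Nu^2$, because $a$ has zero diagonal. Hence
\begin{equation}\label{Zlow}
\log Z_N(a)+N\Phi(u)/D=\Ent(f_\uu^{\otimes N})\ge0\,.
\end{equation}
The identity $\int\langle v,\nabla U\rangle\,d\mu_N=DNd$ and the bound $a\le I$ give
\begin{equation}\label{mom}
\frac1N\sum_i\int|v_i|^4\,d\mu_N\le C\,.
\end{equation}
The next lemma is a mean-field bound of the kind proved in~\cite{BaMu} for bounded spins.

\begin{lem}\label{L:Z}
Let $\beta\in[1,2]$ and $\Phi_\beta(y)=\frac{|y|^2}{2\beta}-D\log Z(y)$. If $a'\le\beta I$ and $\tr(a'^2)=o(N)$, then $\limsup\frac DN\log Z_N(a')\le-\min\Phi_\beta$.
\end{lem}

\begin{proof}
Fix a small $\tau>0$. Let $Q$ be the spectral projector of $a'$ on $(\tau,\infty)$. Its rank $k$ is $o(N)$, and $a'\le\beta Q+\tau I$. Define $\Phi_{\beta,\tau}$ like $\Phi_\beta$, with $\phi_\alpha-\frac\tau2|w|^2$ in place of $\phi_\alpha$. Writing $e^{\beta|Qv|^2/2D}$ as a Gaussian integral over $y=(y_i)$ in the range of $Q$, we get
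\[
Z_N(a')\le(2\pi\beta D)^{-kd/2}\int_{{\rm Ran}\,Q}\exp\Big(-\frac1D\sum_i\Phi_{\beta,\tau}(y_i)\Big)\,dy\,.
\]
The logarithmic term in $\Phi_{\beta,\tau}$ is $O(1+|y|^{4/3})$, uniformly in $\tau$. Hence $\Phi_{\beta,\tau}(y)\ge\min\Phi_\beta-\eta(\tau)+\tau|y|^2$, with $\eta(\tau)\to0$ as $\tau\to0$. This gives $Z_N(a')\le(2\beta\tau)^{-kd/2}e^{-N(\min\Phi_\beta-\eta(\tau))/D}$. We let $N\to\infty$ and then $\tau\to0$.
\end{proof}

\subsection{A law of large numbers}

Let $y_i=\sum_ja_{ij}v_j$ be the local average seen by bird $i$, so that $(bv)_i=y_i-\bar v$. The property that we shall use is
\begin{equation}\label{H}
\lim_{N\to\infty}\frac1N\int|bv|^2\,d\mu_N=0\,.
\end{equation}

\begin{lem}\label{L:LLN}
Assume~\eqref{H}. Then $|\bar v|\to u$ in $L^2(\mu_N)$ and $\frac1N\sum_i\int|y_i-u\Omega|^2d\mu_N\to0$. If $\psi$ is continuous on $\Sp\times\R^d$ and $|\psi(\omega,w)|\le C(1+|w|)$, then
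\[
\frac1N\sum_i\psi(\Omega,v_i)-\int\psi(\Omega,w)\,f_{u\Omega}(w)\,dw\longrightarrow0\qquad\text{in }L^2(\mu_N)\,.
\]
\end{lem}

\begin{proof}
Let $\mu_N^\circ$ be defined like $\mu_N$ with $\Pi$ in place of $a$. It is the mixture of the measures $f_y^{\otimes N}$ with a weight proportional to $e^{-N\Phi(y)/D}dy$. Let $\eta>0$, and let $\psi_0$ be bounded and Lipschitz on $\R^d$. By Proposition~\ref{P:Phi}, by~\eqref{transv} and by the Gaussian concentration which follows from~\eqref{lsi1}, the event
\[
\big||\bar v|-u\big|+\Big|\frac1N\sum_i\psi_0(v_i)-\int\psi_0\,f_{u\Omega}\,dw\Big|>\eta
\]
has exponentially small probability under $\mu_N^\circ$. By~\eqref{Zlow} and Lemma~\ref{L:Z} with $a'=\Pi$,
\[
\frac{d\mu_N}{d\mu_N^\circ}\le\exp\Big(\frac{|v|\,|bv|}{2D}+o(N)\Big)\,.
\]
By~\eqref{mom} and~\eqref{H}, $|v|\,|bv|/N\to0$ in $\mu_N$-probability. The probability of the above event under $\mu_N$ therefore tends to $0$. Together with~\eqref{mom} and~\eqref{H}, this gives the first two claims. For the last one, a smooth truncation of $\psi$ at $|w|=M$ costs at most $C/M$ in $L^2(\mu_N)$, by~\eqref{mom}. The truncated function is a uniform limit of finite sums of products $g(\omega)\,\psi_0(w)$.
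\end{proof}

\subsection{Polarized networks}

\begin{prop}\label{P:H}
Property~\eqref{H} holds if $\tr(a^2)=o(N)$ and~\eqref{order} is satisfied. In cases (i) and (ii) of Theorem~\ref{T1}, we have $\tr(a^2)=o(N)$, \eqref{H} and~\eqref{order}.
\end{prop}

\begin{proof}
Let $\gamma\in(0,1)$ and let $a''$ be $a^2$ or $b^2$. If $a+\gamma a''\le\beta I$, then Jensen's inequality, \eqref{Zlow} and Lemma~\ref{L:Z} give
\begin{equation}\label{jensen}
\limsup\frac\gamma{2N}\int\langle v,a''v\rangle\,d\mu_N\le\limsup\frac DN\log\frac{Z_N(a+\gamma a'')}{Z_N(a)}\le\Phi(u)-\min\Phi_\beta\,.
\end{equation}
Take first $a''=a^2$ and $\beta=1+\gamma$. Since $\Phi_\beta\ge\Phi-\frac\gamma2|y|^2$, the right-hand side is at most $\frac\gamma2|y_\gamma|^2$, where $y_\gamma$ minimizes $\Phi_\beta$. As $\gamma\to0$ we have $|y_\gamma|\to u$, so that $\limsup\frac1N\int|av|^2d\mu_N\le u^2$. Because $|bv|^2=|av|^2-N|\bar v|^2$, \eqref{order} implies~\eqref{H}.

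In case (i), $a+\gamma b^2\le I$. Then~\eqref{jensen} with $a''=b^2$ and $\beta=1$ gives~\eqref{H}.

In case (ii), we follow~\cite{BCC}. The interaction is reflection positive, and the infrared bound~\cite{FSS,FILS} reads $\int|\hat v(k)|^2d\mu_N\le dD/(1-\hat a(k))$. Here $k\ne0$ belongs to $\frac{2\pi}L\mathbb Z^n\cap(-\pi,\pi]^n$, $\hat v$ is the unitary Fourier transform of $v$, and the $\hat a(k)$ are the eigenvalues of $a$. Explicitly, $\hat a=(\hat a_0-\delta)/(1-\delta)$, where
\[
\hat a_0(k)=\prod_{j=1}^n\Big(1+\frac{1-\cos k_j}{\cosh(1/R)-1}\Big)^{-1},\qquad\delta=\frac1N\sum_k\hat a_0(k)\le\Big(\frac CR+\frac1L\Big)^n.
\]
We have $0\le\hat a_0\le1$ and $1-\hat a\ge1-\hat a_0\ge c\min\{1,R^2|k|^2\}$. Since $n\ge3$,
\[
\frac1N\sum_{k\ne0}\frac{\hat a(k)^2}{1-\hat a(k)}\le\frac CN\sum_{0<|k|\le1/R}\frac1{R^2|k|^2}+C\delta\le C\,(R^{-n}+\delta)\longrightarrow0\,.
\]
This proves~\eqref{H} and $\tr(a^2)=o(N)$. In both cases, \eqref{order} follows from Lemma~\ref{L:LLN}.
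\end{proof}

\section{Large time asymptotic behaviour with many neighbours}\label{S3}

This section is devoted to the proof of Theorem~\ref{T1}. We denote by $\cH_\ell$ the space of spherical harmonics of degree $\ell$, on which $-\Delta_\Sp=\Lambda_\ell:=\ell(\ell+d-2)$, and we set $q_t=e^{t\Delta_\Sp}$. Under $\mu_N$, the heading $\Omega$ is uniformly distributed. We fix a smooth function $\theta:[0,\infty)\to[0,1]$, equal to $0$ on $[0,u/4]$ and to $1$ on $[u/2,\infty)$.

\subsection{An exact identity}

\begin{lem}\label{L:flow}
Let $J$ be an antisymmetric $d\times d$ matrix and
\[
\xi_i^J(v)=\sum_{k,l=1}^dJ_{kl}\,y_i^l\,(\nabla\chi^k_{y_i})(v_i)\,,
\]
where superscripts denote components. On any network, $\sum_i\int\xi_i^J\cdot\nabla_ig\,d\mu_N=0$ for all $g\in C_c^\infty$.
\end{lem}

\begin{proof}
The vector $y_i$ does not depend on $v_i$, and the conditional law of $v_i$ given the other velocities is $f_{y_i}$. An integration by parts in $v_i$ gives
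\[
D\int\xi_i^J\cdot\nabla_ig\,d\mu_N=\int g\;Jy_i\cdot\big(v_i-m(y_i)\big)\,d\mu_N=\int g\;Jy_i\cdot v_i\,d\mu_N\,,
\]
because $m(y_i)$ is parallel to $y_i$. Finally, $\sum_iJy_i\cdot v_i=\sum_{i,j}a_{ij}\,Jv_j\cdot v_i=0$, since $a$ is symmetric and $J$ is antisymmetric.
\end{proof}

\subsection{Approximate eigenfunctions}

\begin{prop}\label{P:approx}
Assume~\eqref{H} and let $F\in C^\infty(\Sp)$. There are $h_N\in H^1(\mu_N)$ and $\delta_N\to0$ such that $\|h_N-F(\Omega)\|\le\delta_N$ and, for all $g\in H^1(\mu_N)$,
\begin{equation}\label{approx}
\Big|N\cE(h_N,g)+\sigma\int g\;(\Delta_\Sp F)(\Omega)\,d\mu_N\Big|\le\delta_N\,\big(\|g\|^2+N\cE(g)\big)^{1/2}\,.
\end{equation}
\end{prop}

\begin{proof}
Let $e(\omega)=\nabla_\Sp F(\omega)$, $\kappa=D/(uG)$ and $\zeta_i=\sum_ke^k(\Omega)\,(\nabla\chi^k_{u\Omega})(v_i)$. For two families of random vectors, we write $X_i\simeq X_i'$ if $\frac1N\sum_i\|X_i-X_i'\|^2\to0$.

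$\bullet$ \emph{A gradient close to $\kappa\zeta$.} We set
\[
\psi(\omega,w)=e(\omega)\cdot\Big(\kappa\,\chi_{u\omega}(w)-\frac wu\Big)\,,\qquad h_N=\theta(|\bar v|)\,\Big(F(\Omega)+\frac1N\sum_i\psi(\Omega,v_i)\Big)\,.
\]
By equivariance and Lemma~\ref{L:chi}, $\psi$ is smooth, $|\nabla_w\psi|\le C$ and $|\psi|+|\nabla_\omega\psi|\le C(1+|w|)$. We have $\int\psi(\omega,\cdot)f_{u\omega}\,dw=0$ for all $\omega$. Differentiating this identity along a tangent vector $e'$, and using~\eqref{transv} and the symmetry of $f_{u\omega}$ around $\omega$, we find
\[
\int e'\cdot\nabla_\omega\psi\;f_{u\omega}\,dw=-\frac uD\int\psi\;(e'\cdot w)\,f_{u\omega}\,dw=-\frac uD\Big(\kappa G-\frac Du\Big)\,e\cdot e'=0\,.
\]
By Lemma~\ref{L:LLN}, the averages $\frac1N\sum_i\psi(\Omega,v_i)$ and $\frac1N\sum_i\nabla_\omega\psi(\Omega,v_i)$ thus tend to $0$ in $L^2(\mu_N)$. In particular $\|h_N-F(\Omega)\|\to0$. Moreover,
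\[
N\nabla_ih_N=\theta\,\nabla_w\psi(\Omega,v_i)+\frac\theta{|\bar v|}\Big(e(\Omega)+\frac1N\sum_j\nabla_\omega\psi(\Omega,v_j)\Big)+\theta'\,\Omega\,\Big(F(\Omega)+\frac1N\sum_j\psi(\Omega,v_j)\Big)\,.
\]
Since $|\bar v|\to u$ and $\nabla_w\psi(\Omega,v_i)=\kappa\zeta_i-e(\Omega)/u$, we get $N\nabla_ih_N\simeq\kappa\,\zeta_i$.

$\bullet$ \emph{A field close to $u\zeta$ with known divergence.} For $y=r\omega$, let
\[
J(y)=\theta(r)\,\big(e(\omega)\otimes\omega-\omega\otimes e(\omega)\big)\,.
\]
This matrix is antisymmetric, $J$ and $\nabla J$ are bounded, and $J(u\omega)\,\omega=e(\omega)$. Let $\xi_i=\xi_i^{J(\bar v)}$. By Lemma~\ref{L:chi},
\begin{equation}\label{replace}
\big|y_i^l\,\nabla\chi^k_{y_i}(v_i)-u\,\Omega^l\,\nabla\chi^k_{u\Omega}(v_i)\big|\le C\,|y_i-u\Omega|\,,
\end{equation}
so that $\xi_i\simeq u\,\zeta_i$ by Lemma~\ref{L:LLN}. Let $g\in C_c^\infty$. For each $k<l$, we apply Lemma~\ref{L:flow} to the matrix $e_k\otimes e_l-e_l\otimes e_k$ and to the function $g\,J_{kl}(\bar v)$. The sum of these identities is
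\[
\sum_i\int\xi_i\cdot\nabla_ig\,d\mu_N=-\int g\,R_N\,d\mu_N\,,\qquad R_N=\sum_{k,l}\nabla J_{kl}(\bar v)\cdot\frac1N\sum_iy_i^l\,\nabla\chi^k_{y_i}(v_i)\,.
\]
By~\eqref{replace} and Lemmas~\ref{L:chi} and~\ref{L:LLN}, $R_N$ differs by $o(1)$ in $L^2(\mu_N)$ from
\[
\frac uD\sum_{k,l}\Omega^l\;\nabla J_{kl}(u\Omega)\cdot\Sigma(u\Omega)\,e_k=u\sum_{k,l}\Omega^l\,\partial_kJ_{kl}(u\Omega)=(\Delta_\Sp F)(\Omega)\,.
\]
The first equality uses~\eqref{transv} and the fact that $\nabla J_{kl}(u\Omega)$ is orthogonal to $\Omega$. For the second one, take the divergence of $J(y)\,y/|y|=e(y/|y|)$ at $y=u\Omega$. The term in which the derivative falls on $y/|y|$ vanishes, because the Jacobian matrix of $y/|y|$ is symmetric.

$\bullet$ \emph{Conclusion.} We have $N\nabla_ih_N=\frac\kappa u\,\xi_i+r_i$ with $r_i\simeq0$, and $D\kappa/u=\sigma$. Therefore
\[
N\cE(h_N,g)=-\sigma\int g\,R_N\,d\mu_N+D\sum_i\int r_i\cdot\nabla_ig\,d\mu_N\,.
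\]
The last term is at most $\big(\frac DN\sum_i\|r_i\|^2\big)^{1/2}(N\cE(g))^{1/2}$ in absolute value. This proves~\eqref{approx} for $g\in C_c^\infty$, and for all $g$ by density.
\end{proof}

\subsection{From the semigroup to the paths}

We use the time reversal argument of Lyons and Zheng~\cite{LZ}. Write the equation for $\bar V$ for the stationary process on $[0,T]$ and for its time reversal, which has the same law, and subtract. The drifts cancel, so that
\[
\bar V(t)-\bar V(s)=\sqrt{\tfrac D{2N}}\,\big(W(t)-W(s)-W'(T-s)+W'(T-t)\big)\,,
\]
where $W$ and $W'$ are standard Brownian motions in $\R^d$, not independent of each other. Hence the stationary processes $\bar V(N\,\cdot)$ are tight, and ${\rm osc}_T:=\sup_{t\le T}|\bar V(t)-\bar V(0)|$ satisfies
\begin{equation}\label{osc0}
\EE_{\mu_N}\exp\big(c\,N\,{\rm osc}_T^2/T\big)\le C\,.
\end{equation}
By the entropy inequality, the process with initial density $h$ satisfies
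\begin{equation}\label{osc}
\EE_h\,{\rm osc}_T\le C\,\sqrt{T\,(1+\Ent(h))/N}\,.
\end{equation}

\begin{lem}\label{L:paths}
Let $u_N$ and $T_N/N$ stay in a compact subset of $(0,\infty)$. Assume that $|\bar v|-u_N\to0$ in $\mu_N$-probability and that
\begin{equation}\label{semi}
\big\|P_{tT_N}[F(\Omega)]-(q_tF)(\Omega)\big\|\longrightarrow0
\end{equation}
for all $t>0$ and all spherical harmonics $F$. If the initial densities are bounded in $L^2(\mu_N)$ and the law of the initial heading converges to $\mathsf p$, then $(\bar V(tT_N)/u_N)_{t\ge0}$ converges in law to $(\omega_t)_{t\ge0}$ started from $\mathsf p$.
\end{lem}

\begin{proof}
By the Cauchy-Schwarz inequality, events of small probability for the stationary process have small probability for the given one. This gives tightness, and allows us to replace $\bar V/u_N$ by the heading at any fixed time. By density, \eqref{semi} holds for all continuous $F$. Let $F_1,\dots,F_k$ be continuous and $\tilde F(\omega)=\EE[\prod_jF_j(\omega_{t_j})\mid\omega_0=\omega]$. By the Markov property and induction on $k$, the function $v\mapsto\EE_v\prod_jF_j(\Omega(V(t_jT_N)))$ differs from $\tilde F(\Omega)$ by $o(1)$ in $L^2(\mu_N)$. Integrating against the initial density identifies the finite-dimensional distributions.
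\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

By Proposition~\ref{P:H}, \eqref{H} holds. Let $F\in\cH_\ell$, let $h_N$ be given by Proposition~\ref{P:approx}, and let $\mathsf m_N$ be the spectral measure of $h_N$ for the operator $-N\cL_N$. By~\eqref{approx}, the linear form $g\mapsto N\cE(h_N,g)-\sigma\Lambda_\ell\int h_Ng\,d\mu_N$ tends to $0$ in the norm dual to $(\|g\|^2+N\cE(g))^{1/2}$. This means that
\[
\int_0^\infty\frac{(s-\sigma\Lambda_\ell)^2}{1+s}\,d\mathsf m_N(s)\longrightarrow0\,.
\]
For fixed $t$ and $\ell$, the function $|e^{-ts}-e^{-t\sigma\Lambda_\ell}|^2$ is bounded by a multiple of the integrand. Hence $\|P_{Nt}h_N-e^{-t\sigma\Lambda_\ell}h_N\|\to0$, which is~\eqref{semi} with $T_N=N/\sigma$. We conclude with Lemmas~\ref{L:LLN} and~\ref{L:paths}. The last assertion of the theorem is contained in Proposition~\ref{P:H}.\qed

\section{Functional inequalities on expanders}\label{S4}

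From now on, $\eps:=\|b\|_\op\le\eps_0$, where $\eps_0\le1$ will be chosen small. Since $b_{ii}=-1/N$, we have $1/N\le\eps$. The goal of this section is to control the variance and the entropy of any function by its energy and by its dependence on the heading.

\subsection{A decomposition of the equilibrium}

For $y\in\R^d$, define the probability measure
\[
d\mu_{N,y}=Z_{N,y}^{-1}\,\exp\Big(-\frac1D\Big(\sum_i\phi_\alpha(v_i)-\tfrac12\langle v,bv\rangle-N\,y\cdot\bar v\Big)\Big)\,dv
\]
and the radial function $\Phi_N(y)=\frac12|y|^2-\frac DN\log Z_{N,y}$. Let $V$ have law $\mu_N$ and, given $V$, let $Y$ be Gaussian with mean $\bar V$ and covariance $\frac DNI$. Then $Y$ has law $d\nu_N\propto e^{-N\Phi_N/D}dy$, and the law of $V$ given $Y=y$ is $\mu_{N,y}$.

The next two lemmas are due in essence to Bauerschmidt and Bodineau~\cite{BB}. We include their short proofs.

\begin{lem}\label{L:mix}
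Let $B$ be a matrix, and assume that the probability measures $d\pi_z\propto e^{z\cdot Bx}d\pi(x)$ all satisfy LSI$(\rho)$. Then the covariance of $\pi_z$ is at most $1/\rho$. Moreover, $|\nabla_z\pi_z(h)|$ and $|\nabla_z\pi_z(h^2)^{1/2}|$ are both bounded by $\rho^{-1}\|B\|_\op\,\pi_z(|\nabla h|^2)^{1/2}$.
\end{lem}

\begin{proof}
We have $\nabla_z\pi_z(h)=B\Cov_{\pi_z}(h,x)$, so the first two bounds follow from the Poincar\'e inequality. For the last one, assume that $\pi_z(h^2)=1$. Herbst's argument and the entropy inequality give $|\Cov_{\pi_z}(h^2,x)|^2\le\frac2\rho\Ent_{\pi_z}(h^2)\le\frac4{\rho^2}\pi_z(|\nabla h|^2)$.
\end{proof}

\begin{lem}\label{L:lsi}
If $\eps_0\le\rho D/4$, with $\rho$ as in~\eqref{lsi1}, then $\mu_{N,y}$ satisfies LSI$(\rho/2)$ for all $y$.
\end{lem}

\begin{proof}
Let $B=((b+\eps I)/D)^{1/2}$, so that $\|B\|_\op^2\le\rho/2$. Then $d\mu_{N,y}\propto e^{|Bv|^2/2}d\pi$, where $\pi$ and all the $\pi_z$ are products of measures of the form~\eqref{lsi1}. Thus $\mu_{N,y}$ is a mixture of the $\pi_z$, with a weight $\nu$ proportional to $e^{-|z|^2/2}\,\pi(e^{z\cdot Bv})\,dz$. By Lemma~\ref{L:mix}, the Hessian of $-\log\nu$ is at least $1/2$, so $\nu$ satisfies LSI$(1/2)$. Using Lemma~\ref{L:mix} again, we obtain
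\[
\Ent_{\mu_{N,y}}(h^2)=\int\Ent_{\pi_z}(h^2)\,d\nu+\Ent_\nu\big(\pi_z(h^2)\big)\le\Big(\frac2\rho+\frac{4\|B\|_\op^2}{\rho^2}\Big)\int|\nabla h|^2d\mu_{N,y}\,.\qedhere
\]
\end{proof}

\subsection{The effective potential}

\begin{lem}\label{L:land}
If $\eps_0$ is small enough, then $|\nabla^2\Phi_N|\le C$ and the following holds. If $D>D_*$, then $\Phi_N'(r)\ge c\,r$. If $D<D_*$, there is $u_N\ge3u/4$ such that $|u_N-u|\le C\eps$ and
\begin{equation}\label{land}
\frac{\Phi_N'(r)}{r-u_N}\ge c\,\min\{r,1\}\qquad\text{for all }r>0\,,\ r\neq u_N\,.
\end{equation}
\end{lem}

\begin{proof}
In this proof, expectations are taken under $\mu_{N,y}$. With $S=\sum_iv_i$, we have $\nabla\Phi_N=y-\EE\bar v$ and $\nabla^2\Phi_N=I-\frac1{DN}\Cov(S,S)$. The Hessian is bounded by Lemma~\ref{L:lsi}. As for~\eqref{mom}, the quantity $M^4=\frac1N\sum_i\EE|v_i|^4$ satisfies $\alpha M^4\le Dd+\alpha M^2+|y|M$. Hence $M\le C(1+|y|^{1/3})$, and $\Phi_N'(r)\ge r/2$ for $r\ge r_0$, where $r_0$ is a large constant.

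Now let $|y|\le r_0$. The matrix $b'=b+I/N$ has zero diagonal and $\|b'\|_\op\le2\eps$. The conditional law of $v_i$ given the other velocities is the measure~\eqref{lsi1} with $s=1/N$ and field $z_i=y+(b'v)_i$. Let $m_N(z_i)$ and $\Sigma_N(z_i)$ be its mean and covariance. Since $v_i-m_N(z_i)$ is orthogonal to all functions of the other velocities,
\[
\Cov(S,S)=\sum_i\EE\,\Sigma_N(z_i)+\Cov\Big(S,\sum_im_N(z_i)\Big)\,.
\]
The gradient of $\sum_im_N(z_i)$ has norm at most $C\eps\sqrt N$. By Lemma~\ref{L:lsi}, the last covariance is therefore $O(\eps N)$. Moreover $\frac1N\sum_i\EE|z_i-y|^2\le4\eps^2M^2$, the function $\Sigma_N$ is Lipschitz, and $|\Sigma_N(y)-\Sigma(y)|\le C/N\le C\eps$. Altogether, $|\Phi_N''-\Phi''|\le C\eps$ on $[0,r_0]$. Both $\Phi_N'$ and $\Phi'$ vanish at $0$, so the conclusion follows from Proposition~\ref{P:Phi}.
\end{proof}

We fix such an $\eps_0$, and set $u_N=0$ if $D>D_*$. In both cases, $\Phi_N(r)-\Phi_N(u_N)$ lies between $c(r-u_N)^2$ and $C(r-u_N)^2$. Laplace's method for $\nu_N$ and the Gaussian bound on $Y-\bar V$ give, for every $\eta>0$,
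\begin{equation}\label{conc}
\int(|y|-u_N)^2d\nu_N+\int(|\bar v|-u_N)^2d\mu_N\le\frac CN\,,\qquad\mu_N\big(\big||\bar v|-u_N\big|>\eta\big)\le C_\eta\,e^{-c_\eta N}\,.
\end{equation}

\subsection{A Poincar\'e inequality modulo the heading}

Let $\mathcal Th(\omega)=\EE[h(V)\mid Y/|Y|=\omega]$. The operator $\mathcal T$ maps $L^2(\mu_N)$ to $L^2(\Sp)$, commutes with the action of $O(d)$, and satisfies $\|\mathcal Th\|_1\le\|h\|_1$.

\begin{prop}\label{P:poinc}
For all $h\in H^1(\mu_N)$,
\begin{equation}\label{poinc}
\|h\|^2\le\|\mathcal Th\|^2+C_1\,\cE(h)\,,\qquad\|\nabla_\Sp\mathcal Th\|^2\le C\,(1+Nu_N^2)\,\cE(h)\,.
\end{equation}
\end{prop}

\begin{proof}
Let $\bar h(y)=\mu_{N,y}(h)$. Lemmas~\ref{L:mix} and~\ref{L:lsi} give
\begin{equation}\label{twoscale}
\|h\|^2\le\int\bar h^2d\nu_N+C\cE(h)\,,\qquad\int|\nabla\bar h|^2d\nu_N\le CN\cE(h)\,.
\end{equation}
Under $\nu_N$, the radius is independent of the direction and has a density proportional to $e^{-\Psi}$, where $\Psi(r)=N\Phi_N(r)/D-(d-1)\log r$. By Lemma~\ref{L:land}, there is an interval of length $O(N^{-1/2})$ on which $\Psi$ has bounded oscillation, with $\Psi'\le-c\sqrt N$ on its left and $\Psi'\ge c\sqrt N$ on its right. Near $r=0$, when $D<D_*$, this uses $Nr+(d-1)/r\ge\sqrt N$.

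Fix $r_*$ in this interval. Then $\int_r^\infty e^{-\Psi}$ for $r\ge r_*$, and $\int_0^re^{-\Psi}$ for $r\le r_*$, are at most $CN^{-1/2}e^{-\Psi(r)}$. An integration by parts and the Cauchy-Schwarz inequality give $\int(g-g(r_*))^2e^{-\Psi}\le\frac CN\int g'^2e^{-\Psi}$. Applying this on each ray, we get
\[
\int\bar h^2d\nu_N\le\|\mathcal Th\|^2+\frac CN\int|\nabla\bar h|^2d\nu_N\,,
\]
which proves the first inequality. Next, $\mathcal Th(\omega)=\EE\,\bar h(|Y|\omega)$. Hence $\|\nabla_\Sp\mathcal Th\|^2\le\EE|Y|^2\int|\nabla\bar h|^2d\nu_N$, and we conclude by~\eqref{conc} and~\eqref{twoscale}.
\end{proof}

If $D>D_*$, then $u_N=0$, and Theorem~\ref{T2}(i) follows from~\eqref{conc}, \eqref{poinc} and the Poincar\'e inequality on $\Sp$. From now on we assume that $D<D_*$.

\subsection{A defective logarithmic Sobolev inequality}

The height of the unstable state is $\Gamma_N=(\Phi_N(0)-\Phi_N(u_N))/D$, which belongs to $[c,C]$.

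\begin{prop}\label{P:dlsi}
Let $0<\eta<u/2$. For every probability density $h$ with respect to $\mu_N$,
\[
\Ent(h)\le C_\eta\,\cE(\sqrt h)+C_\eta\log N+N\,\Gamma_N\;\EE\big[h(V)\,\mathbf 1_{|Y|\le\eta}\big]\,.
\]
\end{prop}

\begin{proof}
Let $g(y)=\mu_{N,y}(h)^{1/2}$. By Lemmas~\ref{L:mix} and~\ref{L:lsi}, $\Ent(h)\le C\cE(\sqrt h)+\Ent_{\nu_N}(g^2)$ and $\int|\nabla g|^2d\nu_N\le CN\cE(\sqrt h)$. Write $d\nu_N=e^{-\Theta}dy$. Then $\Theta\le N(\Phi_N-\Phi_N(u_N))/D+C$ and $\Delta\Theta\le Nd/D$.

The Euclidean logarithmic Sobolev inequality~\cite{BGL} states that $\int\psi^2\log\psi^2\le s\int|\nabla\psi|^2-\frac d2\log(\pi e^2s)$ if $\int\psi^2=1$ and $s>0$. With $\psi=g\,e^{-\Theta/2}$ and $s=K/N$, $K\ge1$, it gives
\[
\Ent_{\nu_N}(g^2)\le\frac KN\int|\nabla g|^2d\nu_N+\int\Big(\Theta-\frac K{4N}|\nabla\Theta|^2+\frac K{2N}\Delta\Theta\Big)g^2\,d\nu_N+\frac d2\log N\,.
\]
By~\eqref{land}, $\Phi_N-\Phi_N(u_N)\le C_\eta|\nabla\Phi_N|^2$ for $|y|\ge\eta$, and $\Phi_N\le\Phi_N(0)$ for $|y|\le\eta$. For $K$ large depending on $\eta$, the bracket is thus at most $C_\eta+N\Gamma_N\mathbf 1_{|y|\le\eta}$.
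\end{proof}

\section{Large time asymptotic behaviour with a bounded number of neighbours}\label{S5}

In this section we complete the proof of Theorem~\ref{T2} and prove Corollary~\ref{C3}.

\subsection{The low-lying spectrum}\label{S51}

The spectrum of $-\cL_N$ is discrete because $U$ grows like $|v|^4$. Let $\cX$ be the span of the eigenfunctions with eigenvalue less than $c_1=1/(2C_1)$. By~\eqref{poinc}, $\|\mathcal Th\|^2\ge\frac12\|h\|^2$ on $\cX$. So $\mathcal T$ embeds the representation $\cX$ of $O(d)$ into $L^2(\Sp)=\bigoplus_\ell\cH_\ell$.

The $\cH_\ell$ are irreducible and pairwise inequivalent. Hence $\cX=\bigoplus_{\ell\in I_N}\cX_\ell$ for some finite set $I_N$, with $\mathcal T\cX_\ell=\cH_\ell$. Since $\cL_N$ commutes with $O(d)$, the operator $-\cL_N$ acts on $\cX_\ell$ as a scalar $\lambda_{N,\ell}$. The second inequality in~\eqref{poinc} gives
\begin{equation}\label{low}
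\lambda_{N,\ell}\ge c\,\Lambda_\ell/N\qquad\text{for all }\ell\in I_N\,.
\end{equation}

Fix $\ell$ and let $F\in\cH_\ell$ with $\|F\|=1$. The function $h=\theta(|\bar v|)F(\Omega)$ is a Lipschitz function of $\bar v$, so $\cE(h)\le C_\ell/N$. By~\eqref{conc}, $\|h-F(\Omega)\|\to0$. The projection of $h$ on $\cX^\perp$ has squared norm at most $\cE(h)/c_1$. Its projection on $\cX$ lies in $\cX_\ell$, by equivariance. For $N$ large, it follows that $\ell\in I_N$, that $\lambda_{N,\ell}\le C_\ell/N$, and that
\begin{equation}\label{close}
{\rm dist}\big(F(\Omega),\cX_\ell\big)\to0\,,\qquad\sup_{t\ge0}\big\|P_t[F(\Omega)]-e^{-\lambda_{N,\ell}t}F(\Omega)\big\|\to0\,.
\end{equation}
We define $\sigma_N=N\lambda_{N,1}/(d-1)$, which lies in $[c,C]$, and $T_N=N/\sigma_N$.

\begin{lem}\label{L:ratio}
For every $\ell$, $T_N\lambda_{N,\ell}\to\Lambda_\ell$.
\end{lem}

\begin{proof}
Let $\gamma_\ell$ be the polynomial such that $\gamma_\ell(\omega\cdot\omega')=\frac1{\dim\cH_\ell}\sum_jF_j(\omega)F_j(\omega')$, where $(F_j)$ is an orthonormal basis of $\cH_\ell$. It is the Gegenbauer polynomial with $\gamma_\ell(1)=1$ and $\gamma_\ell'(1)=\Lambda_\ell/(d-1)$, and $\gamma_1(x)=x$. For the stationary process, let $X=\Omega(V(0))\cdot\Omega(V(tT_N))$. By~\eqref{close},
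\[
\EE\,\gamma_\ell(X)=e^{-tT_N\lambda_{N,\ell}}+o(1)\,,\qquad\EE\,X=e^{-(d-1)t}+o(1)\,.
\]
By~\eqref{osc0} and~\eqref{conc}, $\EE(1-X)^2\le Ct^2+o(1)$. We expand $\gamma_\ell$ at $1$. Every limit point $\lambda$ of the bounded sequence $T_N\lambda_{N,\ell}$ then satisfies
\[
\Big|1-e^{-\lambda t}-\frac{\Lambda_\ell}{d-1}\big(1-e^{-(d-1)t}\big)\Big|\le C_\ell\,t^2\qquad\text{for all }t>0\,.
\]
Letting $t\to0$ gives $\lambda=\Lambda_\ell$.
\end{proof}

Together with~\eqref{low}, this proves Theorem~\ref{T2}(ii). By~\eqref{close}, it also proves~\eqref{semi}. If $\eps\to0$, then $\tr(a^2)\le1+N\eps^2=o(N)$ and we are in case (i) of Theorem~\ref{T1}. There~\eqref{semi} was proved with $T_N=N/\sigma$, so that $\sigma_N\to\sigma$. With Lemma~\ref{L:land}, this proves Theorem~\ref{T2}(v).

\subsection{Smoothing from an arbitrary initial datum}

Let $p=(d-1)/2$. We shall often use the truncation bound
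\begin{equation}\label{trunc}
\int_{h>M}h\,d\mu_N\le\frac{1+\Ent(h)}{\log M}\,,
\end{equation}
valid for probability densities $h$ and $M>1$. We also recall that $\frac d{dt}\Ent(P_th)=-4\,\cE(\sqrt{P_th})$ and $\Ent(h)\le\log\|h\|^2$.

\begin{lem}\label{L:decay}
Let $h\ge0$ with $\|h\|_1\le1$, and let $K,\delta>0$. For $N$ large:
\begin{enumerate}
\item[(a)] $\|P_th\|^2\le e^{-ct}\|h\|^2+CN^p$.
\item[(b)] If $\|h\|^2\le N^K$, then $\|P_th\|^2\le C(1+N/t)^p$ for $t\ge C_K\log N$.
\item[(c)] If $\|h\|_1=1$ and $\|h\|^2\le e^{N(\Gamma_N-\delta)}$, then $\Ent(P_th)\le e^{-c_\delta t}\Ent(h)+C_\delta\log N$.
\end{enumerate}
\end{lem}

\begin{proof}
Nash's inequality on $\Sp$ reads $\|F\|^2\le s\|\nabla_\Sp F\|^2+Cs^{-p}\|F\|_1^2$ for $0<s\le1$. With~\eqref{poinc}, it shows that $z(t)=\|P_th\|^2$ satisfies
\[
z\le C_2\,\big(-sN\,z'+s^{-p}\big)\qquad\text{for all }s\in[1/N,1]\,.
\]
The choice $s=1/N$ gives (a), with $C=C_2$. Under the assumption of (b), we thus have $z\le2C_2N^p$ after a time $O_K(\log N)$. From then on, as long as $z\ge2C_2$, the choice $s=(2C_2/z)^{1/p}$ gives $z'\le-c\,z^{1+1/p}/N$. This proves (b).

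For (c), note that $\nu_N(|y|\le\eta)\le C\sqrt N\,e^{-N(\Gamma_N-C\eta^2)}$. We choose $\eta$, depending on $\delta$, so that this is at most $e^{-N(\Gamma_N-\delta/2)}$. Since $\|P_th\|\le\|h\|$, the Cauchy-Schwarz inequality gives $\EE[P_th(V)\mathbf 1_{|Y|\le\eta}]\le e^{-N\delta/4}$ for all $t$. We conclude by Proposition~\ref{P:dlsi} and Gr\"onwall's lemma.
\end{proof}

Since $\nabla^2U\ge-\alpha$, the logarithmic Harnack inequality~\cite{RW,BGL} gives $P_1(\log g)(v)\le\log P_1g(v')+C|v-v'|^2$ for positive bounded $g$, with $C$ independent of $N$. We integrate it against a coupling of two laws $\pi$ and $\pi'$, and use the variational formula for the entropy. This yields
\begin{equation}\label{harnack}
\Ent(\pi P_1)\le\Ent(\pi')+C\,W_2(\pi,\pi')^2\,,
\end{equation}
where $W_2$ is the Wasserstein distance.

\begin{prop}\label{P:smooth}
Let $\tau\in(0,1]$. For any initial law, the density of $V(t)$ at any time $t\ge\tau N$ is a sum $h'+h''$ of nonnegative functions with $\|h'\|^2\le C\tau^{-p}$ and $\|h''\|_1\to0$. The convergence is uniform with respect to the initial law.
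\end{prop}

\begin{proof}
Such a decomposition is preserved by the semigroup, so it suffices to obtain it at some time $t\le\tau N$. We fix a small $\delta>0$ and take $N$ large.

$\bullet$ \emph{Down to the level of the unstable state.} By It\^o's formula, $z=\EE|V(t)|^2/N$ satisfies $z'\le2Dd+2\alpha z-2\alpha z^2$. Hence $z(1)\le C$ for every starting point. By~\eqref{harnack} with $\pi'=\mu_N$, the entropy at time $2$ is at most $CN$. We apply Proposition~\ref{P:dlsi} with $\eta=u/4$ and bound its last expectation by $1$. There is then a time $t_1$, depending on $\delta$ only, at which the entropy is at most $N(\Gamma_N+\delta/2)$.

By~\eqref{trunc}, the density at time $t_1$ is the sum of a function bounded by $M=e^{N(\Gamma_N+\delta)}$ and of a remainder of mass at most $1-c\delta$. This is true for every initial law, so we can apply it again to the remainder. After $k$ steps, where $k$ depends on $\delta$ only, the density is the sum of a function $h\le kM$ and of a remainder of mass at most $\delta$.

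$\bullet$ \emph{Across this level.} We have $\|h\|^2\le kM$. By Lemma~\ref{L:decay}(a), after a further time $C\delta N$, the squared norm is at most $\frac14e^{N(\Gamma_N-\delta)}$. The mass of $h$ is at least $1/2$, so Lemma~\ref{L:decay}(c) applies after normalization.

$\bullet$ \emph{Below this level.} After a further time $C_\delta\log N$, the entropy is at most $C_\delta\log N$. By~\eqref{trunc}, removing an additional mass $\delta$ leaves a function bounded by $N^K$, where $K$ depends on $\delta$ only. By Lemma~\ref{L:decay}(b), after a further time $\tau N/2$, its squared norm is at most $C\tau^{-p}$.

The total time is at most $kt_1+C\delta N+C_\delta\log N+\tau N/2$. This is less than $\tau N$ if $\delta$ is small and $N$ is large. The removed mass is at most $2\delta$, and the final bound does not depend on $\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}(iii)}

Let $h$ be bounded in $L^2(\mu_N)$ uniformly in $N$, and let $g(\Omega)$ be its conditional expectation given $\Omega$. We claim that, for each $t>0$,
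\begin{equation}\label{proj}
\big\|P_{tT_N}h-(q_tg)(\Omega)\big\|\longrightarrow0\,,
\end{equation}
uniformly with respect to $h$. The spaces $\cX_\ell$ and $\{F(\Omega):F\in\cH_\ell\}$ have the same finite dimension. By~\eqref{close}, the orthogonal projectors on them differ by $o(1)$ in norm. With Lemma~\ref{L:ratio}, this handles the components of degree $\ell\le\ell_0$. By~\eqref{low}, the other components of both terms are bounded by $(e^{-c\Lambda_{\ell_0}t}+e^{-cNt})\|h\|$. Since $\ell_0$ is arbitrary, \eqref{proj} follows.

Let $0<\tau<t$. We apply Proposition~\ref{P:smooth} at time $\tau T_N$, and then~\eqref{proj} to $h'$. Uniformly in $v$, the distance $\|P_{tT_N}(v,\cdot)-\mu_N\|_{\rm TV}$ equals $\frac12\|q_{t-\tau}g-1\|_1+o(1)$, where $g\ge0$ has mass $1-o(1)$. By convexity and rotation invariance, this is at most $\mathsf d(t-\tau)+o(1)$. Letting $\tau\to0$ gives the upper bound.

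For the lower bound, take the initial density $F(\Omega)$, where $F$ is a bounded probability density on $\Sp$. By convexity and~\eqref{proj}, the supremum over $v$ is at least $\frac12\|q_tF-1\|_1-o(1)$. We then let $F$ concentrate at $e_1$.\qed

\subsection{Proof of Theorem~\ref{T2}(iv)}

By a diagonal extraction, we may assume that the law of the heading at time $\tau T_N$ converges to some $\mathsf p_\tau$ for each rational $\tau>0$. By Proposition~\ref{P:smooth}, \eqref{semi} and Lemma~\ref{L:paths}, the rescaled process converges on $[\tau,\infty)$ to a Brownian motion with law $\mathsf p_\tau$ at time $\tau$. Then $\mathsf p_t=\mathsf p_\tau q_{t-\tau}$ for $\tau<t$. Hence $\mathsf p_t=\mathsf p_0q_t$ for any limit point $\mathsf p_0$ of $\mathsf p_\tau$ as $\tau\to0$. This proves the first assertion.

Assume now that the initial density $h$ has entropy $o(N)$. By~\eqref{trunc}, after removing a mass $o(1)$ and normalizing, we may assume that $h\le e^{\delta_NN}$ with $\delta_N\to0$. By~\eqref{conc}, $|\bar V(0)|-u_N\to0$ in probability. It remains to show that
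\begin{equation}\label{start}
\lim_{\tau\to0}\ \limsup_{N\to\infty}\ \mathbb P\big({\rm osc}_{\tau N}>\eta\big)=0\qquad\text{for all }\eta>0\,.
\end{equation}
Lemma~\ref{L:decay}(c), with a fixed $\delta$, gives $\Ent(P_th)\le\delta_NNe^{-ct}+C\log N$. At a time $s_1=C\log N$, the entropy is at most $C\log N$. Summing~\eqref{osc} over intervals of length one, we get
\[
\EE\,{\rm osc}_{s_1}\le C\sqrt{\delta_N}+C(\log N)^{3/2}N^{-1/2}\longrightarrow0\,.
\]
Next, we condition on the event $P_{s_1}h(V(s_1))\le N^K$, which has probability at least $1-C/K$ by~\eqref{trunc}, and we count time from $s_1$. Up to time $s_2=C_K\log N$, the expected oscillation tends to $0$ by~\eqref{osc}. For $t\ge s_2$, Lemma~\ref{L:decay}(b) bounds the entropy by $C+p\log(1+N/t)$. We apply~\eqref{osc} on the intervals $[t,2t]$ with $t=2^js_2\le\tau N$. The sum of the expected oscillations is at most
\[
C\sum_j\sqrt{\frac{2^js_2}N\Big(1+\log\frac N{2^js_2}\Big)}\le C\,\tau^{1/4}\,.
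\]
Letting $N\to\infty$, then $\tau\to0$ and finally $K\to\infty$ proves~\eqref{start}. The proof of Theorem~\ref{T2} is complete.\qed

\subsection{Proof of Corollary~\ref{C3}}

Let $\tilde V_i$ solve $d\tilde V_i=(\uu_f(t)-\nabla\phi_\alpha(\tilde V_i))\,dt+\sqrt{2D}\,dB_i$ with $\tilde V_i(0)=V_i(0)$. These processes are independent, with law $f(t)$. We have
\[
\sum_i\EE\big|(a\tilde V)_i-\uu_f\big|^2=\tr(a^2)\int|w-\uu_f|^2f\,dw=o(N)
\]
locally uniformly in time. Since $\nabla^2U\ge-\alpha$, Gr\"onwall's lemma gives $\EE|V(t)-\tilde V(t)|^2=o(N)$ for every fixed $t$. By~\eqref{lsi1} and Talagrand's inequality, $W_2(f(t),f_\uu)\to0$ as $t\to\infty$.

We can therefore choose $s_N\to\infty$, with $s_N=o(N)$, so slowly that the laws of $V(s_N)$ and $V(s_N+1)$ are at distance $o(\sqrt N)$ from $f_\uu^{\otimes N}$ for $W_2$. In particular $\bar V(s_N+1)\to\uu$ in probability. By~\eqref{Zlow} and Lemma~\ref{L:Z}, $\Ent(f_\uu^{\otimes N})=o(N)$. By~\eqref{harnack}, the law of $V(s_N+1)$ also has entropy $o(N)$. We conclude by applying Theorem~\ref{T2}(iv) and (v) from time $s_N+1$.\qed

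\appendix
\section{Some additional properties of $\sigma$}

The constant $\sigma$ has a geometric meaning. If $\uu=ue_1$ rotates towards $e_2$ at unit angular speed, the density $f_\uu$ changes at the rate $\frac uD(w\cdot e_2)f_\uu=-\nabla\cdot(f_\uu\,u\nabla\chi)$. Its squared speed for the Wasserstein metric is therefore
\[
u^2\int|\nabla\chi|^2f_\uu\,dw=\frac{u^2G}D=\frac D\sigma\,.
\]
So $\sigma\Delta_\Sp$ is $D$ times the Laplace-Beltrami operator of the sphere of polarized states, for the Riemannian metric induced by optimal transport. The constant found in~\cite{BGP} for plane rotators has the same form.

\begin{prop}
For $D<D_*$ and $\uu=ue_1$,
\[
\frac D{\int\big((w\cdot e_1)^2+(w\cdot e_2)^2\big)f_\uu\,dw}\le\sigma<\frac D{u^2}\,.
\]
\end{prop}

\begin{proof}
The rigid rotation field $(w\cdot e_1)e_2-(w\cdot e_2)e_1$ produces the same change of $f_\uu$ as $u\nabla\chi$, which is thus its projection on gradients in $L^2(f_\uu)$. This gives the lower bound. By Lemma~\ref{L:chi} and~\eqref{transv}, $\int\partial_2\chi\,f_\uu\,dw=1$, so $G=D\int|\nabla\chi|^2f_\uu\,dw\ge D$. Equality would force $\nabla\chi=e_2$. This is impossible, because $A_\uu(w\cdot e_2)=(\alpha|w|^2+1-\alpha)\,w\cdot e_2$.
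\end{proof}

The value $D/u^2$ is the one obtained by keeping only the noise in the equation for $\bar V$. Self-propulsion thus makes the heading strictly more persistent than this naive estimate predicts.

\end{document}
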